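\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Aiso}{\mathcal{A}^{\mathrm{iso}}_{0}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\HL}{\operatorname{HL}}
\newcommand{\codim}{\operatorname{codim}}

\title{A Short Proof of the Subpolynomial Bound\\ for Atypical Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(\mathbb{V},Q)$ be a polarized integral variation of Hodge structure whose generic adjoint Mumford-Tate group is $\mathbb{Q}$-simple. Urbanik proved that Hodge tensors $t$ of bounded order with $Q(t,t)\le q$ cut out only $O(q^{\ep})$ isolated atypical special points. We give a shorter proof of his theorem, in which the objects counted are the tensors themselves. The one height estimate required is $|t|=O(Q(t,t))$, which follows from the Cauchy-Schwarz inequality in a reduced basis.
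\end{abstract}

\tableofcontents

\subsection*{Conventions}

Varieties are complex and irreducible, and ``definable'' refers to $\mathbb{R}_{\mathrm{an,exp}}$. The Mumford-Tate group $M_h$ of a Hodge structure $h$ is the special one, namely the $\mathbb{Q}$-Zariski closure of the image under $h$ of the circle group $\mathbb{U}$. For an analytic subset $Y$ of a complex manifold, $\codim Y$ is the least codimension of an irreducible component of $Y$, and $\codim_y Y$ is the least codimension of a component through $y$.

\section{Introduction}

\subsection{Background}

Let $(\mathbb{V},Q)$ be a polarized integral variation of Hodge structure on a smooth quasi-projective variety $S$, and let the lattice $V$ be its fibre at a base point. For $t\in\bigoplus_{a\ge 0}V^{\otimes a}$, denote by $\HL(S,t)$ the set of points at which some parallel transport of $t$ is a Hodge tensor. This set is Zariski closed by Cattani-Deligne-Kaplan \cite{CDK}. The irreducible components of the various $\HL(S,t)$ are the \emph{special subvarieties} of $S$. There are countably many, and those other than $S$ are called \emph{strict}.

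Write $(\G,D)$ for the generic Hodge datum of $S$, and $(\G_Z,D_Z)$ for that of a special subvariety $Z$. One calls $Z$ \emph{atypical} when $\codim_S Z<\codim_D D_Z$. The Zilber-Pink conjecture \cite[Conj.~2.5]{BKU} predicts that the maximal atypical subvarieties are finite in number. The geometric methods of \cite{BKU} address those on which the period map is non-constant, so particular interest attaches to the following class, singled out in \cite{Urb}.

\begin{defn}
The set $\Aiso$ consists of the maximal atypical special subvarieties on which the period map is constant, and which are moreover maximal among all strict special subvarieties of $S$.
\end{defn}

\subsection{Domains and Tensors of Definition}

As in \cite{Urb}, we pass to a finite \'etale cover of $S$ so as to have a period map $\varphi:S\to\Gamma\backslash D$, where $\Gamma\subset\G(\mathbb{Q})$ is an arithmetic group containing the monodromy. Let $\pi:D\to\Gamma\backslash D$ be the projection. A \emph{period subdomain} is an orbit $D'=M_h(\mathbb{R})\cdot h$ with $h\in D$.

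\begin{defn}
A tensor $t$ \emph{defines} the period subdomain $D'$ if its stabilizer in $\G$ is the Mumford-Tate group of a very general point of $D'$. The subdomain $D'$ \emph{defines $Z$ atypically} if $Z$ is an irreducible component of $\varphi^{-1}(\pi(D'))$ and $\codim_S Z<\codim_D D'$.
\end{defn}

\subsection{Counting Atypical Points}

Let $\Aiso(r,q)$ be the set of $Z\in\Aiso$ for which there is a tensor $t\in\bigoplus_{a\le r}V^{\otimes a}$, with $Q(t,t)\le q$, defining a subdomain that defines $Z$ atypically. Fix an ample line bundle on a projective compactification of $S$, and let $\#\Aiso(r,q)$ be the sum of the degrees of the closures of these $Z$. Our purpose is to give a simpler proof of the main theorem of \cite{Urb}.

\begin{thm}[Urbanik]\label{main}
Suppose that $\G^{\mathrm{ad}}$ is $\mathbb{Q}$-simple. For every integer $r\ge0$ and every $\ep>0$,
\[ \#\Aiso(r,q)=O(q^{\ep}). \]
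\end{thm}

For such $\G$, the case $r=1$ yields a conjecture of Grimm and Monnee \cite[Conj.~1]{GM} on variations of level at least three. The short deduction is in \cite[\S3.2]{Urb}.

\subsection{Relation to Earlier Work}

The proof in \cite{Urb} rests on three general theorems: the tameness of period maps, Pila-Wilkie counting, and Ax-Schanuel. Much of its effort goes into producing points to count. Hodge subdata are first sorted into finitely many real conjugacy classes. For each class, the subdomains are encoded by algebraic points of bounded degree on a homogeneous space $\G/\mathbf{L}$, using \'etale-local sections of a torsor under a normalizer. The heights of these points are compared with the heights of tensors, and the latter are bounded through the study of Siegel set orbits in \cite{UrbDeg}.

We use the same three theorems and none of these constructions. Two observations replace them.
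\begin{itemize}
\item[(1)] In a basis which is reduced for the Hodge form, the coordinates of an integral Hodge tensor are $O(Q(t,t))$ by Cauchy-Schwarz (Lemma~\ref{height}).
\item[(2)] Ax-Schanuel applies to arbitrary algebraic subsets of the compact dual. So when $t$ moves along a curve, the loci $\{F^\bullet:t\in F^0\}$ need not be translates of one another, or even homogeneous. Only their local dimension matters (Proposition~\ref{curve}). We may therefore count integer points in the vector space of tensors.
\end{itemize}

The overall plan of the count is taken from \cite{Urb}, as are the use of linear sections and the splitting of an incidence set into graphs. Feeding a semi-algebraic path of parameters into Ax-Schanuel is the method of Habegger-Pila \cite{HP}, extended to Shimura varieties by Daw-Ren \cite{DR}. Daw-Orr \cite{DO} parameterize certain special subvarieties by short integral vectors in a representation. Reduction theory is applied to integral classes fixed by the Weil operator in \cite{BGST}, and a polynomial version of (1) is obtained in \cite{Urb} from \cite{UrbDeg}. Two recent papers contain related counts. One is \cite[\S6]{BBDU}, for Hecke translates in $\mathcal{A}_g$. The other is \cite{Grimm}, which also counts directly in integer parameters, under a sharp o-minimality hypothesis.

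\section{Recollections}

We use the following standard facts (see \cite{GGK}). The group $M_h$ is the stabilizer in $\G$ of the Hodge tensors of $h$. One has $\HL(S,t)=S$ exactly when $\G$ fixes $t$. In particular, the Mumford-Tate group at a point of a strict special subvariety is smaller than $\G$. The domain $D$ is open in its compact dual $\check D$, a projective $\G(\mathbb{C})$-orbit of flags on $V_{\mathbb{C}}$. Each $h\in D$ has a positive definite symmetric \emph{Hodge form} $b_h(u,v)=Q(u,h(i)v)$ on $V_{\mathbb{R}}$.

On a simply connected open set $B\subset S$, parallel transport identifies the fibres of $\mathbb{V}$ with $V$. We call the resulting holomorphic map $\psi:B\to D$ a \emph{local lift} of $\varphi$.

\begin{thm}[Bakker-Klingler-Tsimerman]\label{BKT}
There is a finite cover of $S$ by simply connected definable open sets $B$, with definable local lifts $\psi:B\to D$, having the following property. There are a constant $C$ and finitely many bases of $V_{\mathbb{Q}}$ such that, for each $s\in B$, the form $b=b_{\psi(s)}$ satisfies
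\begin{equation}\label{reduced}
|b(e_i,e_j)|\le C\,b(e_i,e_i)\ \text{ for all }i,j,
\qquad
\prod_i b(e_i,e_i)\le C\det\big(b(e_i,e_j)\big)
\end{equation}
in at least one of these bases $(e_i)$.
\end{thm}

This is \cite[Thm.~1.5]{BKT} in the form in which it is proved in \cite[\S4]{BKT}: the inequalities (\ref{reduced}) are among those defining a reduced quadratic form. The sets $B$ are products of sectors and discs in charts of a normal crossings compactification. For the definability of $\psi$ see also \cite[\S3]{BT}. Rescaling the bases and enlarging $C$, we take all $e_i$ in $V$.

Next is the Pila-Wilkie theorem \cite{PW}, in the version with blocks \cite[Thm.~3.6]{Pila}. We need it only for integer points, and we write $|\cdot|$ for the maximum norm.

\begin{thm}[Pila-Wilkie, Pila]\label{PW}
Let $X\subset\mathbb{R}^m$ be definable and let $\ep>0$. For $T\ge1$, the points $t\in X\cap\mathbb{Z}^m$ with $|t|\le T$ are covered by $O_{X,\ep}(T^\ep)$ subsets of $X$, called blocks, each of which is a connected open subset of some semi-algebraic set.
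\end{thm}

Semi-algebraic sets are locally connected by semi-algebraic paths. Hence any two points of a block are joined by a continuous semi-algebraic path inside it.

Last is the Ax-Schanuel theorem.

\begin{thm}[Bakker-Tsimerman]\label{AS}
Assume that the algebraic monodromy group of $\mathbb{V}$ is $\G^{\mathrm{der}}$. Let $\psi:B\to D$ be a local lift, $E\subset\check D$ a Zariski closed set, and $U\subset\psi^{-1}(E)$ an irreducible analytic subset of $B$ with $\codim U<\codim E$. Then $\psi(U)$ lies in an orbit $N(\mathbb{R})\cdot h$ of dimension less than $\dim D$, where $h\in D$ and $N$ is a normal $\mathbb{Q}$-subgroup of $M_h$.
\end{thm}

This is \cite[Thm.~1.1]{BT} for $S\times E$, applied to a component of the intersection which contains the graph of $\psi|_U$. The conclusion there places $\psi(U)$ in the union of the countably many monodromy translates of such an orbit, and one translate suffices because $U$ is irreducible.

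\section{Proofs}

From now on $\G^{\mathrm{ad}}$ is $\mathbb{Q}$-simple. The algebraic monodromy group is a connected normal subgroup of $\G^{\mathrm{der}}$ by \cite{Andre}, so it is trivial or all of $\G^{\mathrm{der}}$. If it is trivial, then $\mathbb{V}$ is constant on a finite cover and there are no strict special subvarieties. We may thus assume that Theorem~\ref{AS} applies.

Let $W$ be the sum of those $V^{\otimes a}$, $a\le r$, which have even weight, each twisted to weight zero. It contains all Hodge tensors of $\bigoplus_{a\le r}V^{\otimes a}$, and it inherits the forms $Q$ and $b_h$. Fix an identification $W\cong\mathbb{Z}^m$. Throughout, $\psi:B\to D$ is one of the lifts in Theorem~\ref{BKT}.

\begin{notn}
For $t\in W_{\mathbb{C}}$ put
\[ \NL_t=\{F^\bullet\in\check D: t\in F^0W_{\mathbb{C}}\},\qquad B_t=\psi^{-1}(\NL_t). \]
The $\NL_t$ are the fibres of a Zariski closed subset of $W_{\mathbb{C}}\times\check D$. If $t$ is real, then $h\in D$ lies in $\NL_t$ exactly when $t$ has type $(0,0)$ for $h$.
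\end{notn}

\subsection{Hodge Tensors}

\begin{lem}\label{height}
There is a constant $C'$ such that $|t|\le C'Q(t,t)$ for every $t\in W$ with $B_t\ne\varnothing$.
\end{lem}

\begin{proof}
Take $s\in B_t$, put $b=b_{\psi(s)}$, and choose a basis as in (\ref{reduced}). The matrix
\[ R=\big(b(e_i,e_j)/b(e_i,e_i)\big)_{i,j} \]
has entries bounded by $C$ and determinant at least $1/C$. So $R^{-1}$ is bounded independently of $s$. Passing to the induced basis of $W_{\mathbb{Q}}$ replaces $R$ by a direct sum of its Kronecker powers, whose inverse is again bounded. We now use $(e_i)$ and $R$ for this basis and its matrix.

Since $t$ has type $(0,0)$, we have $b(t,t)=Q(t,t)$, and $b(e_i,t)=Q(e_i,t)$ is an \emph{integer}. Therefore
\[ |b(e_i,t)|\le b(e_i,t)^2\le b(e_i,e_i)\,Q(t,t). \]
If $t=\sum_j x_je_j$, this says that $|Rx|\le Q(t,t)$. Hence $|x|=O(Q(t,t))$, and the lemma follows because only finitely many bases occur.
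\end{proof}

The next lemma is the usual tangent space computation for Noether-Lefschetz loci (cf.\ \cite[\S II.C]{GGK}).

\begin{lem}\label{tangent}
If $t\in W$ defines $D'$ and $h\in D'$, then $h\in\NL_t$ and $\codim_h\NL_t\ge\codim D'$.
\end{lem}

\begin{proof}
Let $M\subset\G$ be the stabilizer of $t$, with complex Lie algebra $\mathfrak m\subset\mathfrak g$. Then $D'=M(\mathbb{R})\cdot h$ and $h(\mathbb{U})\subset M_{\mathbb{R}}$, so $t$ has type $(0,0)$ for $h$. The tangent spaces of $\check D$ and $D'$ at $h$ are $\mathfrak g^-=\bigoplus_{p<0}\mathfrak g^{p,-p}$ and $\mathfrak m\cap\mathfrak g^-$. A vector $\xi\in\mathfrak g^-$ tangent to $\NL_t$ satisfies $\xi t\in F^0$. But $\xi t$ lies in $\bigoplus_{p<0}W^{p,-p}$, so $\xi t=0$ and $\xi\in\mathfrak m$.
\end{proof}

\subsection{Moving the Tensor Along a Curve}

In this subsection $s_0\in B$ is a point lying on exactly one strict special subvariety, which we call $Z$.

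\begin{lem}\label{trap}
Let $E\subset\check D$ be Zariski closed, and let $U\subset\psi^{-1}(E)$ be an irreducible analytic subset of $B$ through $s_0$. If $\codim U<\codim E$, then $U\subset Z$.
\end{lem}

\begin{proof}
Take $h$ and $N$ from Theorem~\ref{AS}. Suppose that $M_h=\G$. The image of $N$ in $\G^{\mathrm{ad}}$ is then normal, and it is a proper subgroup because $\dim N(\mathbb{R})\cdot h<\dim D$. By simplicity it is trivial. So $\psi(s_0)=h$ has Mumford-Tate group $\G$, which contradicts $s_0\in Z$.

Hence $M_h\ne\G$, and some integral tensor $t$ is fixed by $M_h$ but not by $\G$. It is Hodge on $M_h(\mathbb{R})\cdot h\supset\psi(U)$, so $U$ lies in a component of $\HL(S,t)\ne S$. This component is a strict special subvariety through $s_0$, so it is $Z$.
\end{proof}

\begin{defn}
Let $c$ be an integer. A pair $(t,s)\in W_{\mathbb{C}}\times B$ is \emph{$c$-atypical} if $s\in B_t$ and
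\[ \codim_s B_t\le c<\codim_{\psi(s)}\NL_t . \]
\end{defn}

\begin{prop}\label{curve}
Let $A\subset W_{\mathbb{C}}$ be Zariski closed of dimension at most one. Then $s_0$ has a neighbourhood $\Omega\subset B$ such that $s\in Z$ for every $c$-atypical pair $(t,s)\in A\times\Omega$.
\end{prop}

\begin{proof}
By semicontinuity of fibre dimension, the set
\[ I=\{(t,F^\bullet)\in A\times\check D:\ F^\bullet\in\NL_t,\ \codim_{F^\bullet}\NL_t>c\} \]
is Zariski locally closed. Its fibres over $A$ have dimension at most $\dim\check D-c-1$. The Zariski closure $E$ of its image in $\check D$ therefore has $\codim E\ge c$. The irreducible components of $\psi^{-1}(E)$ form a locally finite family, so we can choose $\Omega$ meeting only those which pass through $s_0$.

Let $(t,s)\in A\times\Omega$ be $c$-atypical, and let $E_t$ be the union of the components of $\NL_t$ of codimension greater than $c$. This is the closure of the fibre of $I$ over $t$, so $E_t\subset E$. It agrees with $\NL_t$ near $\psi(s)$, so $\psi^{-1}(E_t)$ has an irreducible component $K$ through $s$ with $\codim K\le c$. Let $U$ be an irreducible component of $\psi^{-1}(E)$ containing $K$. It meets $\Omega$, so $s_0\in U$. There are two cases.
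\begin{itemize}
\item[-] If $U\ne K$, then $\codim U<c\le\codim E$.
\item[-] If $U=K$, then $U\subset\psi^{-1}(E_t)$ and $\codim U\le c<\codim E_t$.
\end{itemize}
In both cases Lemma~\ref{trap} gives $s\in U\subset Z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It suffices to treat the members of $\Aiso$ of one fixed dimension $d$. Put $c=\dim S-d$.

\paragraph{From degrees to points:} Embed $S$ in projective space by a power of the given line bundle, which can only increase degrees. If $Z\in\Aiso$ has dimension $d$ and $Y\ne Z$ is a strict special subvariety, then $\dim(Z\cap Y)<d$ by the maximality of $Z$. There are countably many $Z$ and $Y$. So a very general linear subspace $L$ of codimension $d$ meets every such $Z$ in exactly $\deg Z$ points and avoids every $Z\cap Y$. Fix such an $L$.

Let $P(q)$ be the union of the sets $Z\cap L$, for $Z\in\Aiso(r,q)$ of dimension $d$. Each of its points lies on exactly one strict special subvariety, and its cardinality is the sum of degrees we have to bound. As there are finitely many sets $B$, it is enough to show that $|P(q)\cap B|=O(q^\ep)$.

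\paragraph{From points to tensors:} Consider the set
\[ \Sigma=\{(t,s)\in W_{\mathbb{R}}\times B:\ (t,s)\text{ is $c$-atypical and $s$ is an isolated point of }B_t\cap L\}. \]
It does not depend on $q$, and it is definable because local dimension is definable in families. We claim that
\begin{equation}\label{claim}
\text{for each }s\in P(q)\cap B\text{ there is }t\in W\text{ with }(t,s)\in\Sigma\text{ and }|t|=O(q).
\end{equation}
Since $\Gamma$ is arithmetic, there is an integer $\nu\ge1$ with $\nu\gamma W\subset W$ for all $\gamma\in\Gamma$. Say $s\in Z\cap L$, where $D'$ defines $Z$ atypically, $t'$ defines $D'$, and $Q(t',t')\le q$. Let $Z_1$ be an irreducible component of $Z\cap B$ through $s$. It is covered by the countably many analytic sets $\psi^{-1}(\gamma D')$, so $\psi(Z_1)\subset\gamma D'$ for one $\gamma\in\Gamma$. The tensor $t=\nu\gamma t'\in W$ defines $\gamma D'$. Lemma~\ref{tangent} gives $Z_1\subset B_t$ and
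\[ \codim_sB_t\le c<\codim D'\le\codim_{\psi(s)}\NL_t . \]
Moreover $B_t\subset\HL(S,t)\ne S$, and the only component of $\HL(S,t)$ through $s$ is $Z$. As $Z\cap L$ is finite, $s$ is isolated in $B_t\cap L$. Finally $|t|\le C'\nu^2q$ by Lemma~\ref{height}. This proves (\ref{claim}).

\paragraph{The count:} The fibres of $\Sigma\to W_{\mathbb{R}}$ are discrete. By cell decomposition, $\Sigma$ is therefore a finite union of graphs of continuous definable maps $f:X\to B\cap L$, with $X\subset W_{\mathbb{R}}$. Apply Theorem~\ref{PW} to each $X$. By (\ref{claim}), the set $P(q)\cap B$ is covered by $O(q^\ep)$ images $f(X')$, where $X'\subset X$ is a block. It remains to show that if $f(X')$ contains a point $s_0\in P(q)$, then $f(X')=\{s_0\}$.

Let $Z$ be the strict special subvariety through $s_0$, and let $\alpha:[0,1]\to X'$ be a continuous semi-algebraic path with $f(\alpha(0))=s_0$. The Zariski closure $A\subset W_{\mathbb{C}}$ of its image has dimension at most one, and every pair $(\alpha(u),f(\alpha(u)))$ is $c$-atypical. The set
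\[ J=\{u\in[0,1]: f(\alpha(u))=s_0\} \]
is closed and non-empty. For $u$ near a point of $J$, Proposition~\ref{curve} places $f(\alpha(u))$ in the finite set $Z\cap L$, so $f(\alpha(u))=s_0$ by continuity. Thus $J$ is also open, and $J=[0,1]$. Every point of $X'$ is the endpoint of such a path, so $f(X')=\{s_0\}$. \qed

\begin{rem}
The constancy of the period map on $Z$ played no role. The same bound therefore holds for the maximal strict special subvarieties of any period dimension which are defined atypically by way of a tensor $t\in W$ with $Q(t,t)\le q$.
\end{rem}

\end{document}
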